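\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hK}{\widehat K}
\newcommand{\hE}{\widehat E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}

\title{On the probability of planarity of a \\ random graph beyond the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the uniform random graph $G(n,M)$ and write $M=\frac n2(1+\lambda n^{-1/3})$. For fixed $\lambda$, Noy, Ravelomanana and Ru\'e computed
$$p(\lambda)=\lim_{n\to\infty}\Pr\{G(n,M)\text{ is planar}\}.$$
We remove the restriction on $\lambda$. We prove a single formula for the probability of planarity which holds, with relative error $O(1/\lambda)$, from the critical window up to $M=3n-7$. As a consequence this probability, and with it the number of labelled planar graphs with $n$ vertices and $M$ edges, is determined up to a factor $1+o(1)$ for every $M=M(n)$. The corresponding result for $G(n,p)$ is proved as well.
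\end{abstract}

\section{Introduction}

Let $\pl(n,M)$ be the number of planar graphs with $n$ labelled vertices and $M$ edges. The random graph $G(n,M)$ is planar with probability $\pl(n,M)/\binom{\binom n2}{M}$. Throughout the paper we put
$$\lambda=(2M-n)\,n^{-2/3}.$$
The study of this probability goes back to Erd\H os and R\'enyi \cite{ER}. \L uczak, Pittel and Wierman \cite{LPW} showed that it tends to $1$ when $\lambda\to-\infty$, to $0$ when $\lambda\to\infty$, and to a limit $p(\lambda)\in(0,1)$ when $\lambda$ is fixed. Bounds on $p(0)$ appear in \cite{JKLP}, and Noy, Ravelomanana and Ru\'e \cite{NRR} found $p(\lambda)$ exactly by counting cubic planar multigraphs. The asymptotic value of the probability is thus known as long as $\lambda$ is bounded above. It is also known at the last point $M=3n-6$, by Tutte's enumeration of triangulations \cite{T62}.

Between these two ends the picture has been incomplete. Kang and \L uczak \cite{KL} estimated $\pl(n,M)$ for $M\le n+o(n^{2/3})$ by building graphs from their kernels, and discovered a second critical period at $M=n+O(n^{3/5})$. Their count of complex graphs with $k$ vertices and excess $r$ contains an undetermined factor $\exp(O(\sqrt{r^3/k}))$, caused by non-cubic kernels and by loops and multiple edges. This factor is harmless for $M=n/2+o(n)$. It costs a constant when $M/n$ is fixed in $(\frac12,1)$, and is unbounded as $M/n\to1$. Kang, Mo\ss hammer and Spr\"ussel \cite{KMS} reached $M=n+o(n/\log^{2/3}n)$, on every orientable surface, with an error factor which is $\exp(O(n^{3/5}))$ at $M=n$. For $M=\lfloor\mu n\rfloor$ with $\mu\in(1,3)$ fixed, an asymptotic formula is due to Gim\'enez and Noy \cite{GN}. For $M=3n-o(n)$ the exponential growth rate is given in \cite{GMSW}.

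We obtain an asymptotic formula in the whole range. Let $G(x,y)=\sum\pl(n,M)\,y^Mx^n/n!$. For fixed $y>0$ one has
\begin{equation}\label{eq:GN}
[x^n]G(x,y)\sim g(y)\,n^{-7/2}\rho(y)^{-n},
\end{equation}
where $g$ and $\rho$ are the analytic functions computed explicitly in \cite{GN}. We show that \eqref{eq:GN} becomes uniform in $y$, all the way from the critical window to $y=\infty$, once the factor $n^{-7/2}$ is replaced by $(n-1/y)^{-7/2}$. Our main result, Theorem~\ref{th:main}, states that
$$
\pl(n,M)=n!\,\frac{g(y)\,\rho(y)^{-n}\,y^{-M}}{\sigma\,(n-1/y)^{7/2}}\cdot\frac{k^{k+1/2}e^{-k}}{k!}\left(1+O\Big(\frac1\lambda\Big)\right)
$$
whenever $\lambda$ exceeds an absolute constant and $k=3n-6-M\ge1$. Here $y$ is the saddle point of the numerator and $\sigma^2$ is the associated variance. The formula passes through the second critical period without a change of form. For $n-M\gg n^{6/7}$ and for $k=o(\sqrt n)$ we reduce it to elementary expressions.

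Our starting point is the system of equations of Bender, Gao and Wormald \cite{BGW} and Gim\'enez and Noy \cite{GN}. It degenerates as $y\to0$ and as $y\to\infty$, and the main idea is to find coordinates in which it remains analytic at both ends. Sparse planar graphs then appear as an analytic perturbation of the cubic multigraphs of \cite{KL,NRR}, and dense ones as a perturbation of triangulations. The contour integrals involving the tree function follow the tradition of \cite{FKP,JKLP}. The shifted polynomial factor has a precedent in Britikov's enumeration of forests \cite{Br}.

Section~\ref{sec:prelim} collects the equations and two tools. Section~\ref{sec:three} deals with 3-connected graphs, and Section~\ref{sec:sing} describes the dominant singularity for all $0\le y\le\infty$. In Section~\ref{sec:main} we extract coefficients and prove the main results.

\section{Preliminaries}\label{sec:prelim}

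Graphs are simple and labelled. We write $G,C,B,K$ for the exponential generating functions of all, connected, 2-connected and 3-connected planar graphs, where the first variable marks vertices and the second marks edges. A single edge counts as 2-connected, and $G=e^C$. The letter $c$ stands for positive constants, not always the same.

Put $z=xy$, let $T=ze^T$ be the tree function, and let $\ep=1-T(z)$. Sorting connected graphs by their excess $r$ (edges minus vertices) gives
$$C=\frac{U(z)}y+V(z)+W,\qquad W=\sum_{r\ge1}y^rW_r(z),$$
where $U$ counts trees and $V$ unicyclic graphs. Their classical expressions \cite{JKLP}, and the equation for $T$, read
\begin{equation}\label{eq:trees}
U=\frac{1-\ep^2}2,\qquad V=-\frac12\log\ep-\frac T2-\frac{T^2}4,\qquad \log z=-1-\frac{\ep^2}2-\frac{\ep^3}3-\cdots.
\end{equation}

\begin{lemma}\label{le:kernel}
There is a constant $c_0$ such that $|W_r(z)|\le(c_0/|\ep|^3)^r$ for $r\ge1$ and $|z|<1/e$.
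\end{lemma}

\begin{proof}
The kernel of a connected graph of excess $r$ is the multigraph left after pruning all pendant trees and suppressing the vertices of degree two. It has at most $3r$ edges. The number of rooted planar maps grows exponentially with the number of edges \cite{T63}, so there are $e^{O(r)}$ planar kernels up to isomorphism.

To recover the graphs with a given kernel, we give weight $T$ to each vertex, and weight $1$, $T$ or $T^2/\ep$ to each edge, according as it is subdivided zero, one or more times. We then sum over the choices that produce a simple graph and divide by the number of symmetries. Since $|T|\le1$, the result has modulus at most $(2+1/|\ep|)^{3r}\le(5/|\ep|)^{3r}$.
\end{proof}

We next quote the equations for planar graphs from \cite[Sections 2--4]{GN}. For variables $F,D$ put $a=FD$ and $E=D\,K_D(F,D)$. The series $4E$ counts rooted 3-connected maps, and by the formula of Mullin and Schellenberg \cite{MS},
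\begin{equation}\label{eq:MS}
4E=a^2\left(\frac1{1+a}+\frac1{1+D}-1-J\right),\qquad J=\frac{(1+u_1)^2(1+u_2)^2}{(1+u_1+u_2)^3},
\end{equation}
where $u_1=a(1+u_2)^2$ and $u_2=D(1+u_1)^2$. Define
$$
S=F-F\log\frac Fx+K(F,D)-\frac a2+\frac{\log(1+a)}2+\frac{F^2}2\left(D+\frac{D^2}2-(1+D)\log\frac{1+D}{1+y}\right).
$$
The equation $S_D=0$ defines the series $D=\mathcal D(F,y)$ of planar networks. It has non-negative coefficients, and $aD/(1+a)$ counts the subclass of series networks. With this value of $D$ one has $S=F-F\log(F/x)+B(F,y)$. The equation $S_F=0$ then becomes $F=x\exp B_x(F,y)$, whose solution is $F=xC_x(x,y)$. Finally,
\begin{equation}\label{eq:stat}
C(x,y)=S\qquad\text{when }S_F=S_D=0 .
\end{equation}
Solving $S_F=S_D=0$ for $x$ and $y$ gives an explicit map $\Psi:(F,D)\mapsto(x,y)$, namely
\begin{equation}\label{eq:Psi}
\begin{aligned}
y&=(1+D)e^{-L}-1,& L&=\frac{aD}{1+a}+\frac{2E}{F^2D},\\
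x&=Fe^{-Q},& Q&=K_F-\frac{aD}{2(1+a)}+F\Big(D+\frac{D^2}2-(1+D)L\Big).
\end{aligned}
\end{equation}

We say that $f(\xi,\omega)$ is \emph{admissible at $\omega_0$, with singularity $R(\omega)$}, if $R$ is analytic at $\omega_0$, $R(\omega_0)>0$, and the following two conditions hold for some $\eta>0$, where $\zeta=\xi/R(\omega)$.
\begin{enumerate}
\item $f$ is analytic and bounded for $|\omega-\omega_0|<\eta$, $|\zeta|<1+\eta$, $\zeta\notin[1,\infty)$.
\item Near $(\zeta,\omega)=(1,\omega_0)$ we have $f=f_0+f_1\,(1-\zeta)^{5/2}$, with $f_0,f_1$ analytic and $f_1\ne0$.
\end{enumerate}
In that case $e^f$ is admissible too. By singularity analysis \cite[Chapter VI]{FS}, uniformly for complex $\omega$ near $\omega_0$,
\begin{equation}\label{eq:transfer}
[\xi^n]f=\frac{f_1(1,\omega)}{\Gamma(-5/2)}\,n^{-7/2}R(\omega)^{-n}\big(1+O(1/n)\big).
\end{equation}
The next lemma serves to invert $\Psi$. Arguments of this kind are standard; see for instance \cite{DGN}.

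\begin{lemma}\label{le:invert}
Let $\Delta=0$ be a real analytic plane curve, with $d\Delta\ne0$ at a given point of it. Near that point, let $(\xi,\omega)$ be a map whose components have the form $f_0+f_1\Delta^{3/2}$ with $f_0,f_1$ real analytic. Suppose that, at the point, $\xi>0$, the derivative of $\omega$ along the curve is non-zero, and $\partial\xi/\partial\Delta<0$ at constant $\omega$.

Then the image of the curve is an analytic graph $\xi=R(\omega)$. With $X=\sqrt{1-\xi/R(\omega)}$, the local inverse of the map is analytic in $(X,\omega)$ and has no term linear in $X$. Moreover $\sqrt\Delta/X$ is analytic and non-zero.
\end{lemma}

\begin{proof}
Let $Z=\sqrt\Delta$ and let $\tau$ be a coordinate along the curve. Both $\xi$ and $\omega$ are analytic in $(Z,\tau)$, without linear term in $Z$. We can solve for $\tau=\tau(Z,\omega)$, which again has no linear term in $Z$. Hence $\xi=R(\omega)(1-Z^2\chi(Z,\omega))$, where $\chi$ is analytic and positive at the point. It remains to solve $X=Z\sqrt\chi$ for $Z$.
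\end{proof}

\section{Three-connected planar graphs}\label{sec:three}

Following \cite{BGW}, let $\cC$ be the curve given for $0<t<1$ by
$$
F=\frac{(1+3t)(1-t)^3}{16t^3},\qquad D=\frac{3t^2}{(1-t)(1+3t)},\qquad u_1=\frac1{3t},\qquad u_2=\frac{1+3t}{3(1-t)}.
$$
Note that $F'(t)<0<D'(t)$. A 3-connected graph has minimum degree at least three, so we may write
$$K(F,D)=\hK(\alpha,\beta),\qquad E(F,D)=\hE(\alpha,\beta),\qquad \alpha=F^2D^3,\quad\beta=\frac1{FD},$$
where $\hK$ and $\hE=(3\alpha\partial_\alpha-\beta\partial_\beta)\hK$ are power series with non-negative coefficients. Setting $\beta=0$ selects the cubic graphs. The symmetry of $E/a^2$ in $a$ and $D$, which expresses planar duality, gives in addition
\begin{equation}\label{eq:dual}
K(F,D)=F^2\hK(FD^3,1/D),\qquad E(F,D)=F^2\hE(FD^3,1/D).
\end{equation}
In the coordinates $(\alpha,\beta)$ the curve $\cC$ is
\begin{equation}\label{eq:curve}
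\alpha=\frac{27(1-t)^3}{256(1+3t)},\qquad\beta=\frac{16t}{3(1-t)^2},
\end{equation}
and it extends analytically through $t=0$. We write it as $\alpha=\alpha_c(\beta)$, and set $\alpha_0=\alpha_c(0)=27/256$ and $\Delta=1-\alpha/\alpha_c(\beta)$. The equation $3u_1u_2=1+u_1+u_2$ of $\cC$ is symmetric, so $\cC$ is also given by $\Delta=0$ in the dual coordinates $(FD^3,1/D)$.

\begin{lemma}\label{le:three}
For every $\beta_0\ge0$, the series $\hK$ converges at $(\alpha_c(\beta_0),\beta_0)$, and near this point
$$\hK=K_0+K_1\Delta^{5/2},$$
with $K_0,K_1$ analytic and $K_1\ne0$. Also, $\hK$ is analytic at $(\alpha,0)$ whenever $|\alpha|\le\alpha_0$ and $\alpha\ne\alpha_0$.
\end{lemma}

\begin{proof}
Differentiating the equations for $u_1$ and $u_2$, one checks that
\begin{equation}\label{eq:dJ}
d\log J=-\frac{u_1\,d\log a+u_2\,d\log D}{1+u_1+u_2}.
\end{equation}
Put $w=1+u_2$, so that $u_1=w^2/\beta$. Then \eqref{eq:MS} and \eqref{eq:dJ} give
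\begin{equation}\label{eq:w}
\alpha=\frac{w-1}{(\beta+w^2)^2},\qquad 4\hE_\alpha=\left(\frac{w-1}{\alpha w(\beta+w)^2}\right)^2-\frac1{(1+\alpha\beta^2)^2}.
\end{equation}
As $w$ grows from $1$, the first expression increases up to a non-degenerate maximum $\alpha_c(\beta)$, attained when $\beta=3w^2-4w$. Thus $w$ is analytic for $0\le\alpha<\alpha_c(\beta)$, and by Pringsheim's theorem $\hE$ and $\hK$ converge there. Near the endpoint, $w$ is an analytic function of $(\sqrt\Delta,\beta)$ with non-zero linear term in $\sqrt\Delta$. The same holds for $\hE_\alpha$, because the logarithmic derivative of $(w-1)/(w(\beta+w)^2)$ at the maximum is $1/(3w(w-1))\ne0$.

We now integrate along $\partial_\alpha$, and then along $3\alpha\partial_\alpha-\beta\partial_\beta$. Both fields are transversal to $\Delta=0$; for the second this is clear at $\beta=0$, and follows from $F'(t)\ne0$ at $\beta>0$. Each integration therefore raises the singular exponent by one and keeps its coefficient non-zero. This proves the first statement.

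At the points of the second statement we have $|w-1|\le1/3$ and $|w|<4/3$. Hence $w\ne0$ and $|4\alpha w^3|<1$, so the implicit function theorem applies to $w=1+\alpha(\beta+w^2)^2$. Thus $\hE_\alpha$ is analytic there, and the same two integrations show that $\hK$ is.
\end{proof}

At $\beta=0$ we put $w=1/(1-u)$ and integrate \eqref{eq:w} explicitly:
\begin{equation}\label{eq:cubic}
\alpha=u(1-u)^3,\qquad4\hE=u(1-2u)-\alpha,\qquad12\hK=-4u^2-2u-3\log(1-u)-\alpha .
\end{equation}
The singular point is $u=1/4$. Expanding there gives $\hE=5/1024$ and $K_1=-\sqrt6/720$.

The following inequality guarantees that, whatever the edge weight, no branch point appears before the singularity of $K$ is reached.

\begin{lemma}\label{le:hessian}
Let $(F,D)\in\cC$ and $(x,y)=\Psi(F,D)$. The Hessian of $S$ with respect to $(F,D)$ is negative definite.
\end{lemma}

\begin{proof}
Let $q=1/(1+u_1+u_2)=3t(1-t)/(1+3t)\le1/3$. On $\cC$ we have
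$$aD=\frac{3q}{16}\le\frac1{16},\qquad a^2D\le\frac{27}{256},\qquad J=\frac{16q}9,\qquad(1+a)(1+D)=\frac{9-2q}{16q}.$$
By \eqref{eq:dJ}, $4DE_D=8E+a^2\big((1-q)J-a(1+a)^{-2}-D(1+D)^{-2}\big)$. Substituting, we find
\begin{equation}\label{eq:E}
4E=\frac{5a^2q^2}{9(9-2q)},\qquad DE_D=\frac{a^2}{(1+a)^2(1+D)^2}\cdot\frac{567-190q+17q^2}{9216}.
\end{equation}
Put $s=a/(1+a)$ and $m=s^2/(1+D)\le s/D$. Then $DE_D\le m/16$. A 3-connected graph has at least four vertices and more edges than vertices. Comparing coefficients, it follows that $F^2K_{FF}$, $D^2K_{DD}$ and $FDK_{FD}-2E$ all lie between $0$ and $DE_D$.

We differentiate $S$ twice and eliminate $y$ by means of \eqref{eq:Psi}:
\begin{align*}
-F^2S_{FF}&=\frac sD+\frac{a^2s^2}2+2\Big(1+\frac1D\Big)E-F^2K_{FF}\ \ge\ \frac{7s}{8D},\\
-D^2S_{DD}&=\frac m2\,(1-2aD-a^2D)-D^2K_{DD}\ \ge\ \frac m4,\\
FDS_{FD}&=\frac{as^2}2+FDK_{FD}-2E\ \in\ \Big[0,\ \frac{as^2}2+\frac m{16}\Big].
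\end{align*}
The product of the first two quantities is at least $\frac7{32}\,sm/D$. The square of the third is at most
$$\frac{a^2s^4}2+\frac{m^2}{128}\le\frac{sm}D\left(\frac{a^2D+a^2D^2}2+\frac1{128}\right)\le\frac1{16}\cdot\frac{sm}D.$$
Hence the determinant is positive.
\end{proof}

\section{The dominant singularity}\label{sec:sing}

We treat in turn the cases $0<y<\infty$, $y=\infty$ and $y=0$. The first lemma is in essence the analysis of \cite{GN}. We prove it because we need it for every $y$, and because its proof is used at the two ends.

\begin{lemma}\label{le:middle}
The map $\Psi$ sends $\cC$ onto a graph $x=\rho(y)$, $0<y<\infty$. For each $y_0>0$:
\begin{enumerate}
\item $C(x,y)$ is admissible at $y_0$, with singularity $\rho(y)$;
\item $C$ is analytic at every point of $\{|x|\le\rho(y_0),\,|y|\le y_0\}$ other than $(\rho(y_0),y_0)$;
\item $-(y\frac d{dy})^2\log\rho(y)>0$ at $y_0$.
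\end{enumerate}
\end{lemma}

\begin{proof}
Let $(F_0,D_0)\in\cC$ and $(x_0,y_0)=\Psi(F_0,D_0)$. The function $\ell=\log(1+D)-L$, which equals $\log(1+y)$, is concave in $D$ and has $\ell_F<0$. At $(F_0,D_0)$ we have $\ell_D=-2S_{DD}/F^2>0$. So $\ell(F_0,\cdot)$ has positive derivative on $[0,D_0]$, and Pringsheim's theorem shows that $\mathcal D(F_0,y_0)$ converges to $D_0$. Likewise $\log F-B_x(F,y_0)$ is concave on $(0,F_0]$, and its derivative at $F_0$ is $-S_{FF}+S_{FD}^2/S_{DD}>0$. Therefore the series $F(x,y)$ and $D(x,y)=\mathcal D(F(x,y),y)$ converge at $(x_0,y_0)$ to $F_0$ and $D_0$.

Along $\cC$ we have $d\ell/dt=\ell_FF'+\ell_DD'>0$. As $t\to0$ we have $y\le D\to0$. As $t\to1$ we have $y\to\infty$, since $D\to\infty$ while $L$ stays bounded by \eqref{eq:E}. This proves the first sentence of the lemma.

By Lemma~\ref{le:hessian} the Jacobian of $\Psi$ at $(F_0,D_0)$ is non-zero, and the points with $x<x_0$, $y=y_0$ correspond to $\Delta>0$. So Lemma~\ref{le:invert} applies: $F$, $D$ and $C$ are analytic in $(X,y)$, and the values of $(F,D)$ at $X$ and $-X$ differ by $O(X^3)$. Write $S=S_0+K_1\Delta^{5/2}$ with $S_0$ analytic. By \eqref{eq:stat}, the gradient of $S_0$ in $(F,D)$ is $O(X^3)$ between these two values. Consequently
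\begin{equation}\label{eq:odd}
\tfrac12\big(C|_X-C|_{-X}\big)=K_1\Delta^{5/2}+O(X^6).
\end{equation}
Thus $C$ has no terms in $X$ or $X^3$, and a non-zero term in $X^5$.

The first derivatives of $F$ and $D$ are finite at $(x_0,y_0)$, hence continuous on the closed polydisc. At any other point of it we have $|D|\le D_0$ and $|F|<F_0$, because $F$ contains the monomials $x$, $x^2y$, $x^3y^2$ and $x^3y^3$. So $(F,D)$ is interior to the domain of convergence of $K$. Also $1+a\ne0$, since the series $aD/(1+a)$ is bounded by $D_0$. Hence $\Psi$ is analytic at $(F,D)$, and its Jacobian is non-zero by the chain rule applied to $\Psi(F,D)=(x,y)$. The inverse function theorem gives (2), and (1) follows by compactness.

For (3), let $y=y_0e^{i\varphi}$ with $\varphi$ small. Since $|\rho(y)|\ge x_0$, the quantity in (3) is non-negative. Suppose it vanishes. Then $|\rho(y)|=x_0+O(\varphi^4)$. For $|x|=x_0$, the monomials $x^3y^2$ and $x^3y^3$ give $|F(x,y)|\le F_0-c\varphi^2$. At $(\rho(y),y)$ we would thus have $|F|\le F_0-c\varphi^2$ and $|D|\le D_0+O(\varphi^4)$. Such a point is interior to the domain of convergence of $K$. But it lies on $\Delta=0$, which contradicts $K_1\ne0$.
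\end{proof}

In particular \eqref{eq:GN} holds, with $g$ and $\rho$ positive and analytic on $(0,\infty)$.

Call a function \emph{regular} if it is an analytic function of $\alpha,\beta,\hK,\hK_\alpha,\hK_\beta$ near the values that these take for $|\alpha|\le\alpha_0$, $\beta=0$. In the next two proofs, $O(\beta^j)$ means $\beta^j$ times a regular function. By Lemma~\ref{le:three}, a regular function has the form required in Lemma~\ref{le:invert} at $(\alpha_0,0)$, and is analytic at the other points of that disc.

\begin{lemma}\label{le:dense}
Put $\xi=xy^3$ and $\omega=1/y$. Then $G=1+\xi\omega^3+\frac12\xi^2\omega^5+\omega^6\widetilde G(\xi,\omega)$, where $\widetilde G$ is admissible at $\omega=0$, with singularity
$$R_\infty(\omega)=y^3\rho(y)=\frac{27}{256}\exp\Big(-\frac{753}{512}\,\omega+O(\omega^2)\Big).$$
\end{lemma}

\begin{proof}
We use the dual coordinates of \eqref{eq:dual}, so that $F=\alpha\beta^3$ and $D=1/\beta$. Equations \eqref{eq:Psi} give $L=(\alpha+2\hE)\beta+O(\beta^2)$, $Q=O(\beta^2)$ and $\beta y=1-L+O(\beta^2)$. Hence
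$$\xi=\alpha\big(1-3(\alpha+2\hE)\beta+O(\beta^2)\big),\qquad\omega=\beta+O(\beta^2),$$
and $C$ is regular by \eqref{eq:stat}. On the disc $|\alpha|\le\alpha_0$, $\beta=0$, this map is the identity and has Jacobian $1$. We invert it by Lemma~\ref{le:invert} at $(\alpha_0,0)$, and by the inverse function theorem elsewhere. By uniqueness and compactness, the local inverses fit together on a domain of the shape required for admissibility. Near a point of $\cC$ with $\beta>0$ small, the inverse is the one found in Lemma~\ref{le:middle}. So we have obtained a continuation of $C$, and of $G$.

Since $M\le3n-6$ for planar graphs with $n\ge3$, the function $G-1-\xi\omega^3-\frac12\xi^2\omega^5$ is divisible by $\omega^6$ near the origin, and hence everywhere. In the present coordinates, the right-hand side of \eqref{eq:odd} is $\alpha^2\beta^6K_1\Delta^{5/2}+O(X^6)$. This holds for small $\omega>0$, and so for all small $\omega$. Therefore $\widetilde G$ is admissible. Finally, \eqref{eq:curve} gives $\alpha_c'(0)=-\frac98\alpha_0$, and $\frac98+3(\frac{27}{256}+\frac5{512})=\frac{753}{512}$.
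\end{proof}

\begin{lemma}\label{le:sparse}
As a function of $v=y/\ep^3$ and $\ep$, the series $W$ is admissible at $\ep=0$. Its singularity $R_0(\ep)$ satisfies $R_0(0)=v_0=54/79^{3/2}$. At $(v_0,0)$, the coefficient of $(1-\zeta)^{5/2}$ is $-\frac{\sqrt6}{720}\left(\frac{316}{199}\right)^{5/2}$, and
\begin{equation}\label{eq:W0}
W+\frac1{3v_0}=\frac{685}{162}+\frac14\log\frac{79}{48}.
\end{equation}
\end{lemma}

\begin{proof}
Now $F=1/(\alpha\beta^3)$ and $D=\alpha\beta^2$. Put $\theta=Fy$, $A=1+\alpha/2+2\hE$ and $P=A^2+\alpha$. In \eqref{eq:Psi} we have $L=\alpha\beta^2/(1+\beta)+2\alpha\beta^4\hE$ and
\begin{equation}\label{eq:bracket}
D+\frac{D^2}2-(1+D)L=(1+D)\log(1+y)+\frac{D^3}6-\frac{D^4}{12}+\cdots.
\end{equation}
It follows that
\begin{equation}\label{eq:theta}
\theta=1-A\beta+O(\beta^2),\qquad Q=\theta+\frac{\alpha\beta^2}2+\alpha\beta^3\Big(\frac23\hE-A+\frac\alpha6\Big)+O(\beta^4).
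\end{equation}
Thus $\log z=\log\theta-Q=-1-\frac12P\beta^2+O(\beta^3)$.

At $\beta=0$, $P$ is a series in $\alpha$ with non-negative coefficients. By \eqref{eq:cubic}, $P(0)=1$, $P(\alpha_0)=79/64$ and $P'(\alpha_0)=26/9$. In particular $|P-1|<1$ for $|\alpha|\le\alpha_0$. Comparing with \eqref{eq:trees}, we obtain the regular map
$$v=\alpha\big(P^{-3/2}+O(\beta)\big),\qquad\ep=\beta P^{1/2}+O(\beta^2).$$
For $|v|\le v_0=\alpha_0P(\alpha_0)^{-3/2}$, the function $\alpha\mapsto vP(\alpha)^{3/2}$ sends the disc $|\alpha|\le\alpha_0$ into itself. Its derivative has modulus at most $\frac32\alpha_0P'(\alpha_0)/P(\alpha_0)=117/316$. It therefore has a unique fixed point $\alpha(v)$, which is continuous in $v$ and equals $\alpha_0$ only for $v=v_0$. The same bound shows that the Jacobian of $(v,\ep)$ at $(\alpha(v),0)$ is non-zero. So we can invert the map, and identify the inverse, exactly as in Lemma~\ref{le:dense}. At $(v_0,0)$ we have $X^2/\Delta=1-117/316=199/316$.

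In $W=S-U/y-V$, the two unbounded logarithms combine into $\frac12\log((1+\beta)\ep/\beta)$. Together with \eqref{eq:bracket} and \eqref{eq:theta}, this shows that $yW=v\ep^3W$ is regular. By Lemma~\ref{le:kernel}, $W/v$ is bounded for small $v$ and small $\ep>0$. So this regular function is divisible by $v\ep^3$, and $W$ itself continues to the whole domain. Since $U/y+V$ is even in $X$, equation \eqref{eq:odd} holds for $W$, first for small $\ep>0$ and then for all small $\ep$. This proves admissibility and gives the singular coefficient.

To evaluate $W$ at $\beta=0$, we use \eqref{eq:bracket} to write
$$C=\frac{\theta(1+\log z-\log\theta)+\theta^2/2}y+\hK+\frac{\log(1+a)}2-\frac14-\frac A2+\frac\alpha{12}+O(\beta).$$
By \eqref{eq:trees}, the numerator of the first term is $U-\frac16(1-\theta)^3+\frac12(1-\theta)\ep^2-\frac13\ep^3+O(\beta^4)$. Hence, at $\beta=0$,
$$W+\frac1{3v}=\hK+\frac\alpha{12}+\frac12+\frac14\log P+\frac{A^3}{3\alpha}.$$
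Taking $u=1/4$ in \eqref{eq:cubic}, so that $A=17/16$, gives \eqref{eq:W0}.
\end{proof}

The function $W(v,0)=\frac5{24}v+\cdots$ is the series of connected weighted cubic planar multigraphs used in \cite{NRR}, and $v_0$ agrees with their known growth constant \cite{FKMS}. What we gain is analyticity in $\ep$, which accounts for all the remaining kernels at once.

Take $\psi=\ep R_0(\ep)^{1/3}$ as a local coordinate in place of $\ep$, and define $f$ by $\log z=-1-f(\psi)$. Put $h=y^{1/3}$. Then $v/R_0(\ep)=(h/\psi)^3$, so the singularity is at $\psi=h$. For small $y$ this gives
\begin{equation}\label{eq:rho}
y\rho(y)=e^{-1-f(h)},\qquad f(h)=bh^2-\frac{415}{2592}h^3+O(h^4),\qquad b=\frac1{2v_0^{2/3}}=\frac{79}{9\cdot2^{5/3}}.
\end{equation}
The cubic term is found by expanding along $\cC$. From \eqref{eq:Psi}, \eqref{eq:E} and \eqref{eq:theta},
$$\theta=1-\tfrac{17}3t+\tfrac{349}{18}t^2+\cdots,\qquad Q-\theta=\tfrac32t^2-\tfrac{59}3t^3+\cdots,\qquad y=16t^3\big(1-\tfrac{17}3t+\cdots\big).$$
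Hence $f=Q-1-\log\theta=\frac{158}9t^2-\frac{11159}{162}t^3+\cdots$, and it remains to eliminate $t$.

\section{Probability of planarity in the whole range}\label{sec:main}

We write
$$\Phi(y)=\log g(y)-n\log\rho(y),\qquad\partial=y\frac d{dy}.$$
For small $y$ the factor $e^{U/y}$ is itself a large power, so that \eqref{eq:transfer} is not uniform. The next lemma replaces it.

\begin{lemma}\label{le:integral}
For small $y=h^3$ we have
\begin{equation}\label{eq:g}
g(y)=\kappa(h)\,h^{-11/2}\exp\Big(\frac{1/2-f(h)}y\Big),
\end{equation}
where $\kappa$ is analytic at $0$ and
$$\kappa_*:=\sqrt{2\pi}\,e^{3/4}\kappa(0)=\frac{3^{29/4}\,e^{685/162}}{2^{1/6}\,199^{5/2}}\approx0.3149 .$$
Moreover, there is $y_1>0$ with the following property. Let $0<y_0=h_0^3\le y_1$, and put
$$N=n-1/y_0,\qquad\Lambda=Nh_0^2,\qquad\sigma_0^2=\Lambda+1/y_0,\qquad\cM=N^{-7/2}e^{\Phi(y_0)}.$$
Suppose that $n$ is large and $\Lambda\ge1$, and let $y=y_0e^{i\varphi}$. Then, uniformly for $|\varphi|\le\sigma_0^{-1}\log n$,
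\begin{equation}\label{eq:central}
[x^n]G(x,y)=N^{-7/2}e^{\Phi(y)}\big(1+O(1/\Lambda)\big)+O\big(\cM e^{-c\Lambda-c\varphi^2/y_0}\big),
\end{equation}
and $[x^n]G(x,y)=O(\cM n^{-2})$ for the remaining $\varphi\in[-\pi,\pi]$.
\end{lemma}

\begin{proof}
We regard $G=\exp(U/y+V+W)$ as a function of $z$, so that $[x^n]G=y^n[z^n]G$. Put
$$h=h_0e^{i\varphi/3},\qquad z_*(h)=e^{-1-f(h)},\qquad z_0=z_*(h_0),\qquad z_1=z_0e^{\delta h_0^2}.$$
We choose first $\delta$ and then $y_1$ small; in particular $z_1<1/e$. Note that $y_0>1/n$, that $\sigma_0^2\le n$, and that $\sigma_0^2\asymp nh_0^2+h_0^{-3}\ge n^{3/5}$.

\smallskip
\emph{Continuation.} We claim that $W$ is analytic and uniformly bounded on the disc $|z|\le z_1$ minus the arc $\gamma=\{z_*(\tau h):0<\tau\le1\}$. Where $\ep$ is bounded away from zero, this follows from Lemma~\ref{le:kernel}. Where $\ep$ is small, we have $\Re\ep>0$ and $\Re f(\psi)\ge f(h_0)-\delta h_0^2$. Hence $|\arg\psi|<\pi/3$ and $|h/\psi|\le1+O(\delta+h_0)$. Thus $\zeta=(h/\psi)^3$ lies in the domain given by Lemma~\ref{le:sparse}, unless $\zeta\ge1$. Since $|\arg h|\le\pi/3$, this last case occurs only on $\gamma$. The claim follows. We also see that $e^V=O(h_0^{-1/2})$ on the disc.

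\smallskip
\emph{Bounds on circles.} Let $\mathcal G=h_0^{-1/2}e^{U(z_0)/y_0}z_0^{-n}$. Take $z=re^{i\vartheta}\notin\gamma$ with $z_0\le r\le z_1$. Since $rU'(r)=T(r)\le1$,
\begin{equation}\label{eq:circle}
Gz^{-n}=O\big(\mathcal G\,(r/z_0)^{-N}e^{-\Sigma/y_0}\big),\qquad\Sigma=\sum_{j\ge1}\frac{j^{j-2}}{j!}r^j\big(1-\cos(j\vartheta-\varphi)\big).
\end{equation}
The terms $j=1,2$ give $\Sigma\ge c(\varphi^2+\vartheta^2)$. If $|\varphi|\le1/2$ and $h_0^2\le|\vartheta|\le1$, then each term with $1\le j|\vartheta|\le2$ is at least $cj^{-5/2}$, so that $\Sigma\ge c|\vartheta|^{3/2}$. Therefore
\begin{equation}\label{eq:arc}
\int_{-\pi}^\pi e^{-\Sigma/y_0}\,d\vartheta=O\big(h_0^2e^{-c\varphi^2/y_0}\big)\qquad(|\varphi|\le1/2).
\end{equation}

\smallskip
\emph{Small $\varphi$.} Let $|\varphi|\le\sigma_0^{-1}\log n$ and $N'=n-1/y$. Since $1/h_0\le\sigma_0^{2/3}$,
$$N'/N=1+O\big(|\varphi|/(h_0\Lambda)\big)=1+o(1/\Lambda).$$
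Substitute $z=z_*(h)e^{h^2s}$ and $\psi=\tau h$, so that
$$s=\frac{f(h)-f(\tau h)}{h^2}=b(1-\tau^2)\big(1+O(h)\big).$$
Then $\tau$ is analytic in $(s,h)$ near $(0,0)$, and $\gamma$ lies in the sector $|\arg s|\le\pi/8$. We have
$$Gz^{-n}=z_*(h)^{-n}\,e^{(1/2-f(h))/y}\,h^{-1/2}\,e^{-N'h^2s}\,H,$$
where
$$H=h^{1/2}\exp\Big(\frac{U-\log z-3/2}y+V+W\Big).$$
By \eqref{eq:trees}, $U-\log z-3/2=\ep^3/3+O(\ep^4)$. Also $\ep/h$ is analytic in $(s,h)$, with value $v_0^{-1/3}$ at the origin. Lemma~\ref{le:sparse}, with $\zeta=\tau^{-3}$, now gives
$$H=H_0(s,h)+H_1(s,h)(-s)^{5/2},$$
where $H_0$ and $H_1$ are analytic for $|s|\le2\delta$ and small $h$, and
$$H_1(0,0)=-\frac{\sqrt6}{720}\Big(\frac{316}{199}\cdot\frac3{2b}\Big)^{5/2}v_0^{1/6}\exp\Big(W(v_0,0)+\frac1{3v_0}-\frac34\Big).$$
Put $\kappa(h)=H_1(0,h)/\Gamma(-5/2)$. The stated value of $\kappa_*$ follows from \eqref{eq:W0}.

We apply Cauchy's formula on the following contour. It consists of the two segments $\arg s=\pm\pi/4$, running from $s=0$ to the circle $|z|=z_1$, and of the long arc of that circle. By \eqref{eq:circle} and \eqref{eq:arc}, the arc contributes $O(\mathcal Gh_0^2e^{-\delta\Lambda-c\varphi^2/y_0})$. The segments have length $(\sqrt2+o(1))\delta$ in the $s$-plane, and $N'h^2=(1+o(1))\Lambda$. The integral of $e^{-N'h^2s}H_0$ over them is $O(e^{-c\Lambda})$, as one sees by moving the path to the chord. Hankel's formula applies to the other term, and we get
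$$\frac1{2\pi i}\int e^{-N'h^2s}H\,ds=\kappa(h)\,(N'h^2)^{-7/2}\big(1+O(1/\Lambda)\big).$$
Recall that $dz/z=h^2ds$. Letting $n\to\infty$ with $y>0$ fixed, and comparing with \eqref{eq:GN}, we obtain \eqref{eq:g}. Since $U(z_0)=1/2-f(h_0)+O(y_0)$, we have
\begin{equation}\label{eq:size}
\cM\asymp y_0^n\,\mathcal G\,h_0^2\Lambda^{-7/2},
\end{equation}
and \eqref{eq:central} follows.

\smallskip
\emph{Large $\varphi$.} The series $f$ has real coefficients and $b>0$. So for $0<\tau\le1$,
$$f(h_0)-f(\tau h_0)\ge c(1-\tau^2)h_0^2,\qquad f(\tau h_0)-\Re f(\tau h)\ge c\,\tau^2\varphi^2h_0^2.$$
Hence, for $c$ small enough, $\gamma$ lies outside the circle of radius $z_0e^{c\varphi^2h_0^2}\le z_1$. Integrating over this circle and using \eqref{eq:circle}, we get
$$[z^n]G=O\big(\mathcal Ge^{-c\varphi^2\sigma_0^2}\big)=O\big(\mathcal Ge^{-c\log^2n}\big).$$
By \eqref{eq:size} this is more than enough.
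\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
There is an absolute constant $\lambda_0$ such that the following holds whenever $\lambda=(2M-n)n^{-2/3}\ge\lambda_0$ and $k=3n-6-M\ge1$. The equation $\partial\Phi(y)=M$ has a unique solution $y>0$, the number $\sigma^2=\partial^2\Phi(y)$ is positive, and
\begin{equation}\label{eq:main}
\Pr\{G(n,M)\text{ is planar}\}=\frac{n!}{\binom{\binom n2}M}\cdot\frac{g(y)\,\rho(y)^{-n}\,y^{-M}}{\sigma\,(n-1/y)^{7/2}}\cdot\frac{k^{k+1/2}e^{-k}}{k!}\left(1+O\Big(\frac1\lambda\Big)\right).
\end{equation}
The implied constant is absolute.
\end{theorem}

\begin{proof}
Since $\lambda\le5n^{1/3}$, we may assume that $n$ is large. Fix $y_1$ small and $y_2$ large. For $y\le y_1$, equations \eqref{eq:rho} and \eqref{eq:g} give
\begin{equation}\label{eq:mean}
\partial\Phi=n+\frac{nhf'(h)}3-\frac1{2y}+O\Big(\frac1h\Big),\qquad\partial^2\Phi=\Big(\frac{4b}9nh^2+\frac1{2y}\Big)\big(1+O(h)\big).
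\end{equation}
For $y_1\le y\le y_2$ we have $\partial^2\Phi\asymp n$, by Lemma~\ref{le:middle}(3). For $y\ge y_2$, Lemma~\ref{le:dense} gives $\Phi=(3n-6)\log y+\Omega(1/y)$, where $\Omega$ is analytic in a fixed disc and
\begin{equation}\label{eq:Omega}
\Omega(\omega)=\Omega(0)+\mu n\omega+O(|\omega|+n|\omega|^2),\qquad\mu=\frac{753}{512}.
\end{equation}
Hence $\partial^2\Phi>0$ everywhere, and $\partial\Phi$ increases from $-\infty$ to $3n-6$. So the saddle point exists and is unique. We call it $y_0$ in this proof, and start from
\begin{equation}\label{eq:cauchy}
\frac{\pl(n,M)}{n!}=\frac1{2\pi}\int_{-\pi}^\pi y^{-M}\,[x^n]G(x,y)\,d\varphi,\qquad y=y_0e^{i\varphi}.
\end{equation}
In each of the three ranges, $\partial^3\Phi$ and $\partial^4\Phi$ are $O(\sigma^2)$ for small $\varphi$. So when $\sigma$ is large, Laplace's method gives
\begin{equation}\label{eq:laplace}
\frac1{2\pi}\int_{-\varphi_1}^{\varphi_1}e^{\Phi(y)}y^{-M}d\varphi=\frac{e^{\Phi(y_0)}y_0^{-M}}{\sqrt{2\pi}\,\sigma}\big(1+O(\sigma^{-2})\big),
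\end{equation}
provided that $\varphi_1\ge c\,\sigma^{-1}\log\sigma$ and $\varphi_1$ is at most a small constant. The integral of the modulus has the same order. If $y_0\le y_2$ then $k\asymp n$, and the factor involving $k$ in \eqref{eq:main} is $(2\pi)^{-1/2}+O(1/n)$.

\smallskip
\emph{Case $y_0\le y_1$.} By \eqref{eq:mean}, $2\,\partial\Phi(1/n)-n=O(n^{1/3})$, so $y_0>1/n$. In the notation of Lemma~\ref{le:integral}, we have $nh_0^2=\Lambda+1/h_0\le N+n^{1/3}$. Then \eqref{eq:mean} gives $2M-n=O(N+n^{1/3})$, whence $\Lambda\ge Nn^{-2/3}\ge c\lambda$. So the lemma applies, and $\sigma^2\asymp\sigma_0^2\ge\Lambda$.

Insert its estimates into \eqref{eq:cauchy}. By \eqref{eq:laplace}, the first term of \eqref{eq:central} gives \eqref{eq:main}. The second term contributes a relative error $O(\sigma_0\sqrt{y_0}\,e^{-c\Lambda})$, which is $O(1/\Lambda)$ because $\sigma_0^2y_0\le2\Lambda$. The remaining values of $\varphi$ contribute a relative error $O(\sigma_0n^{-2})=O(1/n)$.

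\smallskip
\emph{Case $y_1\le y_0\le y_2$.} Let $\varphi_1$ be a small constant. By Lemma~\ref{le:middle}(1), \eqref{eq:transfer} and compactness, $[x^n]G=n^{-7/2}e^{\Phi(y)}(1+O(1/n))$ for $|\varphi|\le\varphi_1$. By Lemma~\ref{le:middle}(2), the other values of $\varphi$ are exponentially negligible. Now \eqref{eq:laplace} gives \eqref{eq:main}, with error $O(1/n)$.

\smallskip
\emph{Case $y_0\ge y_2$.} By Lemma~\ref{le:dense} and \eqref{eq:transfer}, uniformly for all $|\omega|\le1/y_2$,
\begin{equation}\label{eq:densepoly}
\sum_{j\ge0}\pl(n,3n-6-j)\,\omega^j=n!\,n^{-7/2}e^{\Omega(\omega)}\big(1+O(1/n)\big).
\end{equation}
With $\omega_0=1/y_0$, the saddle point equation is $\omega_0\Omega'(\omega_0)=k$. By \eqref{eq:Omega}, both $\mu n\omega_0$ and $\sigma^2$ equal $k(1+O(k/n))$. Since $\Omega$ has real coefficients and its linear term dominates, $\Re\,\Omega(\omega_0e^{i\varphi})\le\Omega(\omega_0)-ck\varphi^2$ for all $|\varphi|\le\pi$. So for $k\ge n^{1/3}$, equation \eqref{eq:laplace} gives \eqref{eq:main} with error $O(1/k)=O(1/\lambda)$.

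For $k\le\sqrt n$ we have $e^{\Omega(\omega)}=e^{\Omega(0)+\mu n\omega}(1+O(k^2/n))$ on the circle $|\omega|=\omega_0$. The mean of $|e^{\mu n\omega}\omega^{-k}|$ on this circle is $O((\mu n)^k/k!)$. Therefore
\begin{equation}\label{eq:poisson}
\pl(n,M)=n!\,n^{-7/2}e^{\Omega(0)}\frac{(\mu n)^k}{k!}\big(1+O(k^2/n)\big).
\end{equation}
On the other hand, $e^{\Phi(y_0)}y_0^{-M}=e^{\Omega(0)}(e\mu n/k)^k(1+O(k^2/n))$. So \eqref{eq:main} holds with error $O(k^2/n)$, which is $O(1/\lambda)$ for $k\le n^{1/3}$.
\end{proof}

The binomial model needs no saddle point.

\begin{theorem}\label{th:gnp}
Let $0<p<1$, $y=p/(1-p)$ and $\Lambda=(n-1/y)\min(1,y^{2/3})$. Uniformly for $\Lambda$ larger than an absolute constant,
$$\Pr\{G(n,p)\text{ is planar}\}=n!\,(1-p)^{\binom n2}\,\frac{g(y)\,\rho(y)^{-n}}{(n-1/y)^{7/2}}\left(1+O\Big(\frac1\Lambda\Big)\right).$$
The error term tends to zero whenever $(np-1)n^{1/3}\to\infty$.
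\end{theorem}

\begin{proof}
The probability equals $n!\,(1-p)^{\binom n2}[x^n]G(x,y)$. For $y\le y_1$ we use \eqref{eq:central} with $\varphi=0$. For $y_1\le y\le y_2$ we use Lemma~\ref{le:middle} and \eqref{eq:transfer}, and for $y\ge y_2$ we use \eqref{eq:densepoly}. For the last statement, note that $\Lambda$ increases with $p$ once it is positive, and that $\Lambda\to s$ if $np=1+sn^{-1/3}$ with $s$ fixed.
\end{proof}

Below the second critical period the saddle point can be eliminated. The next result sharpens the estimates of Kang and \L uczak \cite{KL} in that range, by giving the multiplicative factor in closed form for every average degree between $1$ and $2$.

\begin{corollary}\label{co:explicit}
Let $d=2M/n$, and suppose that $\lambda\to\infty$ and $(n-M)/n^{6/7}\to\infty$. Then the probability that $G(n,M)$ is planar is asymptotic to
$$\kappa_*\frac{\sqrt d\,(2-d)^{4/3}}{\lambda^{7/2}}\exp\left(-nI(d)+\frac{b\lambda}{(2-d)^{2/3}}-\frac{415}{2592}\cdot\frac{d-1}{2-d}+\frac{(d-1)(d+3)}4\right),$$
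where $I(d)=d-1-\frac d2\log d+\frac{2-d}2\log(2-d)$. In particular,
$$p(\lambda)\sim\frac{3^{29/4}\,e^{685/162}}{2^{1/6}\,199^{5/2}}\;\lambda^{-7/2}\exp\Big(-\frac{\lambda^3}6+\frac{79\,\lambda}{9\cdot2^{5/3}}\Big)\qquad(\lambda\to\infty).$$
\end{corollary}

\begin{proof}
Let $m=2(n-M)=(2-d)n$. By \eqref{eq:mean} and the monotonicity of $\partial\Phi$, the saddle point satisfies $1/y=m+O(nm^{-2/3})$. Hence $\sigma^2\sim m/2$ and $n-1/y\sim n-m$. Since $\Phi(y)-M\log y$ is stationary at the saddle point, replacing $y$ by $1/m$ changes it by $O(m(nm^{-5/3})^2)=o(1)$. Using \eqref{eq:rho} and \eqref{eq:g}, we obtain
$$\pl(n,M)\sim n!\,e^n\Big(\frac em\Big)^{m/2}\frac{\kappa(0)\,m^{4/3}}{\sqrt\pi\,(n-m)^{7/2}}\exp\big((n-m)f(m^{-1/3})\big).$$
As $nm^{-4/3}\to0$, only the two terms of $f$ displayed in \eqref{eq:rho} matter. The first statement follows on dividing by
$$\binom{\binom n2}M\sim\frac{(en/d)^M}{\sqrt{\pi dn}}\,e^{-d/2-d^2/4}.$$
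For the second, take any sequence $\lambda_j\to\infty$. Choose $n_j\ge\lambda_j^{10}$ so large that the probability of planarity for $M_j=\lfloor\frac{n_j}2(1+\lambda_jn_j^{-1/3})\rfloor$ is $(1+o(1))p(\lambda_j)$. Then apply the first statement, noting that $I(1+s)=s^3/6+s^5/20+\cdots$.
\end{proof}

The same expansion shows how far the formula of \cite{NRR} reaches. The probability of planarity is asymptotic to $p(\lambda)$ as long as $\lambda=o(n^{2/15})$. This is best possible, since for $\lambda\sim sn^{2/15}$ the ratio of the two tends to $e^{-s^5/20}$.

The second critical period of \cite{KL} is the range in which the two terms of $\partial^2\Phi$ in \eqref{eq:mean} have the same order. For $M=n+sn^{3/5}$ with $s$ fixed, the saddle point is $y\sim\eta^3n^{-3/5}$, where $\eta$ is the positive solution of $\frac23b\eta^2-\frac12\eta^{-3}=s$. At the dense end, \eqref{eq:poisson} together with \eqref{eq:densepoly} at $\omega=0$ gives
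$$\pl(n,3n-6-k)\sim\frac1{k!}\Big(\frac{753\,n}{512}\Big)^k\,\pl(n,3n-6)\qquad(k=o(\sqrt n)).$$

We have treated only the sphere. For a fixed surface of higher genus, the analogue of \eqref{eq:GN} is known \cite{CFGMN}. Extending Theorem~\ref{th:main} along the present lines would require bounds on embeddings of small face-width that remain uniform up to the cubic and the triangulated ends. We leave this open.

\end{document}
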